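\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ConvD}{\overset{d}{\rightarrow}}
\newcommand{\ConvP}{\overset{p}{\rightarrow}}

\title{A universal bound on the dependence between blocks\\ and the validity of subsampling at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

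\begin{document}
\maketitle

\begin{abstract}
Under long memory, subsampling of general statistics has been justified through the Gaussian structure of the data. We show that in dimension $\nu\ge3$ it can be justified by reflection positivity, with no assumption on the rate of decay of dependence. For every pure reflection positive random field on $\Z^\nu$, the maximal correlation between two blocks of side $b$ at distance $k$ is at most $C(b/k)^{\nu-2}$, where $C$ depends only on $\nu$. The class contains the Ising and Potts models at every temperature, the critical one included, and every symmetric nearest-neighbour model with compact state space, continuous interaction and a unique Gibbs measure. For all local functions of these fields, subsampling estimates the distribution of an arbitrary block statistic consistently whenever $b=o(n)$, uniformly over the class. Its mean square error is $O((b/n)^{\nu-2})$, which is the minimax rate. The conclusion is false in dimension two.
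\end{abstract}

\section{Introduction}

A stationary random field $\{X_t,\ t\in\Z^\nu\}$ has \emph{long memory} when its covariances are not summable. In the usual statistical models the memory is prescribed, through a slowly decaying covariance or a linear filter. It can also arise by itself. A Markov random field in which only neighbouring sites interact may acquire long memory at a critical value of its parameter. This phenomenon was one of the origins of the subject; see Sinai \cite{Sinai}, Dobrushin \cite{Dobrushin} and the survey of Lavancier \cite{Lavancier}.

Inference for such fields is difficult. Rates of convergence involve critical exponents, and limit laws are rarely explicit. One would therefore like to use \emph{subsampling}. Given observations on a cube of side $n$, one recomputes the statistic on each sub-cube of side $b=b_n$ and uses the empirical distribution of the values obtained. By the argument of Politis and Romano \cite{PR}, this empirical distribution is close to its expectation if
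\begin{equation}\label{eq:cond}
n^{-\nu}\sum_{|k|\le n}\alpha_{k,b_n}\rightarrow0,
\end{equation}
where $\alpha_{k,b}$ is the largest absolute covariance between the indicators of two events, each depending on one of two blocks of side $b$ displaced by $k$. The question is when the natural requirement $b_n=o(n)$ implies (\ref{eq:cond}).

For time series, Bai and Taqqu \cite{BT} answered this question for functions of a wide class of long-memory Gaussian sequences, improving on Betken and Wendler \cite{BW}. For $\mathrm{FARIMA}(0,d,0)$ their bound is
\begin{equation}\label{eq:BT}
\alpha_{k,b}\le c\left(\frac{b}{k-b}\right)^{1-2d},\qquad k>b .
\end{equation}
What matters in (\ref{eq:BT}) is that only the ratio $b/k$ appears. Both papers depend on the theorem of Kolmogorov and Rozanov \cite{KR}, which reduces nonlinear functions of Gaussian vectors to linear ones. Bai and Taqqu pose the problem of obtaining (\ref{eq:cond}), under a condition close to $b_n=o(n)$, for long-memory models that are not built from a Gaussian process. The results for non-Gaussian linear processes in \cite{NL,ZHWW} are specific to the sample mean.

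We solve this problem for the reflection positive fields of statistical mechanics in dimension $\nu\ge3$. For these fields no hypothesis on the strength of the memory is needed. In every pure phase,
\[
\alpha_{k,b}\le C\left(\frac{b}{|k|}\right)^{\nu-2},
\]
and the same bound holds for the maximal correlation. The constant does not depend on the state space, the interaction or the temperature. Up to this constant, no field in the class is more dependent than the Gaussian free field. As far as we know, a bound in terms of $b/|k|$ alone is new even for the critical Ising model on $\Z^3$.

Section \ref{sec:model} describes the class of fields and the earlier work on it. Section \ref{sec:main} contains the main results. Section \ref{sec:sub} derives the consistency and the optimality of subsampling, and Section \ref{sec:stat} treats some particular statistics. The results of Section \ref{sec:main} are proved in Section \ref{sec:proofs}.

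\section{Reflection positivity and maximal correlation}\label{sec:model}

Let $Z=\{Z_t,\ t\in\Z^\nu\}$ be a stationary field with values in a Polish space $S$, defined on its canonical probability space. For $A\subset\Z^\nu$, let $L^2(A)$ be the space of real square-integrable functions of $\{Z_t,\ t\in A\}$, with $\langle F,H\rangle=\E[FH]$ and norm $\|\cdot\|$. We write $|t|=\max_i|t_i|$ and
\[
B_b=\{0,\ldots,b-1\}^\nu .
\]
The \emph{maximal correlation} between two sets of sites is
\[
\rho(A,A')=\sup\big\{|\Corr(F,H)|:\ F\in L^2(A),\ H\in L^2(A')\big\},\qquad \rho_{k,b}=\rho(B_b,\,k+B_b),
\]
where the correlation with a constant is taken to be zero. Clearly $\alpha_{k,b}\le\rho_{k,b}\le1$.

The vectors $\pm e_i\pm e_j$, $i\ne j$, are called \emph{roots}. They generate the even lattice
\[
Q=\{x\in\Z^\nu:\ x_1+\dots+x_\nu\text{ is even}\}.
\]
For a root $a$ and $m\in\Z$, the reflection in the diagonal hyperplane $\{a\cdot t=m\}$ is
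\[
s_{a,m}t=t-(a\cdot t-m)a .
\]
It maps $\Z^\nu$ onto itself. Translations and reflections act on functions $F=\varphi(Z_t,\ t\in\Z^\nu)$ by
\[
U_xF=\varphi(Z_{t+x},\ t\in\Z^\nu),\qquad \Theta_{a,m}F=\varphi(Z_{s_{a,m}t},\ t\in\Z^\nu).
\]
We omit the index $m$ when it is zero.

\begin{definition}\label{def:rp}
The stationary field $Z$ is \emph{reflection positive} if, for every root $a$ and every $m\in\Z$, its law is invariant under $s_{a,m}$ and
\begin{equation}\label{eq:rp}
\langle\Theta_{a,m}F,F\rangle\ge0\qquad\text{for all }F\in L^2(\{t:\ a\cdot t>m\}).
\end{equation}
It is \emph{pure} if the sigma field $\mathcal I$ of events invariant under the translations in $Q$ is trivial.
\end{definition}

Reflection positivity goes back to Osterwalder and Schrader \cite{OS}; for lattice models see \cite{FILS}. Note that only diagonal hyperplanes appear in Definition \ref{def:rp}. Purity is just ergodicity under the even translations, and every mixing field has it. Neither condition involves a rate.

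The main source of (\ref{eq:rp}) is the Markov property. Let $\pi$ be a measure on $S$, let $\psi:S^2\to[0,\infty)$ be measurable and symmetric, and fix $z^0\in S$. For finite $\Lambda\subset\Z^\nu$, put $z_t=z^0$ outside $\Lambda$, and suppose that
\[
\prod_{\{t,t'\}}\psi(z_t,z_{t'})\prod_{t\in\Lambda}\pi(dz_t)
\]
can be normalized to a probability measure $P_\Lambda$. The first product runs either over the nearest-neighbour pairs inside $\Lambda$ (free boundary condition) or over those that meet $\Lambda$ (constant boundary condition). The following fact is standard.

\begin{proposition}\label{pro:markov}
If $P_\Lambda$ converges weakly to the same law $P$ along every sequence $\Lambda\uparrow\Z^\nu$, then $P$ is stationary and reflection positive.
\end{proposition}

\begin{proof}
A symmetry $\gamma$ of the lattice carries $P_\Lambda$ to $P_{\gamma\Lambda}$, so it preserves $P$. Now choose $\Lambda$ with $s_{a,m}\Lambda=\Lambda$. The value of $a\cdot t$ changes by at most one between neighbours, so no pair of neighbours joins the two open half-spaces. Given the values on the hyperplane, the two sides are therefore independent and their laws are mirror images. Hence the expectation of $F\,\Theta_{a,m}F$ under $P_\Lambda$ is the mean square of a conditional expectation. Passing to the limit gives (\ref{eq:rp}) for bounded continuous functions of finitely many sites, and these are dense.
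\end{proof}

\begin{example}[Unique Gibbs measure]\label{eg:unique}
Let $S$ be compact, $\pi$ finite, and $\psi$ continuous and positive. Every limit point of $P_\Lambda$ is a Gibbs measure. If there is only one Gibbs measure, it is thus reflection positive. It is also tail trivial, hence mixing (Georgii \cite{Georgii}, Chapters 4 and 7). No ferromagnetic or high-temperature assumption is made.
\end{example}

\begin{example}[Ising and Potts models]\label{eg:ising}
Let $S=\{1,\ldots,q\}$, let $\pi$ be counting measure and let $\psi(z,z')=\exp(\beta\,\mathrm I\{z=z'\})$, $\beta\ge0$. With a constant boundary condition, Proposition \ref{pro:markov} applies for every $\beta$. The limit is obtained from the wired random-cluster measure, which is mixing, by giving the infinite clusters the colour $z^0$ and the finite ones independent colours (see \cite{GHM}, Section 6, and \cite{Grimmett}, Chapter 4). It is therefore pure. For $q=2$ and $\beta$ critical, this field has long memory \cite{Simon,ADS}.
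\end{example}

\begin{example}[Gaussian free field]\label{eg:gff}
The centered Gaussian field with spectral density proportional to $(\delta+\sum_i(1-\cos p_i))^{-1}$ is mixing and satisfies the hypothesis of Proposition \ref{pro:markov} with boundary value zero. Here $\delta>0$, or $\delta=0$ and $\nu\ge3$. In the second case it is called the \emph{Gaussian free field}, and its covariance is of exact order $(1+|t|)^{2-\nu}$ (\cite{LL}, Chapter 4).
\end{example}

\begin{example}[Independent components]\label{eg:product}
A pair of independent reflection positive fields is reflection positive. For finite sums of products this follows from Schur's theorem on entrywise products of positive semidefinite matrices, and such sums are dense. The pair is mixing if both components are. In particular, one may adjoin i.i.d.\ noise to each of the preceding examples.
\end{example}

What is known about the dependence of these fields? For the spin variable of a model with a quadratic ferromagnetic interaction, the infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS} says that the spectral density is $O(|p|^{-2})$. For the critical Ising model it leads to $\Cov[Z_0,Z_t]\le C|t|^{2-\nu}$. The covariance inequality of Newman \cite{Newman} then gives
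\[
\alpha_{k,b}\le Cb^{2\nu}|k|^{2-\nu},\qquad |k|\ge2b .
\]
For $\nu=3$ this yields (\ref{eq:cond}) only when $b_n=o(n^{1/6})$. The mixing estimates of Aizenman and Duminil-Copin \cite{ADC}, of Panis \cite{Panis} and of \cite{onearm} compare a box with the exterior of a larger one. They use representations special to Ising-type models and, to our knowledge, they are not uniform when only the ratio of the two scales is fixed. Peyre \cite{Peyre} bounds the maximal correlation for the Ising model in the completely analytic regime, where the memory is short.

\section{Main results}\label{sec:main}

In this section and in Section \ref{sec:proofs}, $\nu\ge3$, and $C$ and $c$ denote positive constants that depend \emph{only on $\nu$}.

\begin{theorem}\label{thm:main}
If $Z$ is reflection positive and pure, then for all $b\ge1$ and $k\in\Z^\nu\setminus\{0\}$,
\begin{equation}\label{eq:main}
\rho_{k,b}\le C\left(\frac{b}{|k|}\right)^{\nu-2}.
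\end{equation}
More generally, if $Z$ is reflection positive, $F\in L^2(B_b)$ and $H\in L^2(k+B_b)$, then
\begin{equation}\label{eq:main cond}
\Big|\E[FH]-\E\big[\E(F|\mathcal I)\,\E(H|\mathcal I)\big]\Big|\le C\left(\frac{b}{|k|}\right)^{\nu-2}\|F\|\,\|H\|.
\end{equation}
\end{theorem}

\noindent The proof is in Section \ref{sec:pf}.

\begin{remark}\label{rem:sharp}
The bound (\ref{eq:main}) is sharp in both $b$ and $k$. For the Gaussian free field, the mean over a block has variance of order $b^{2-\nu}$, and two block means have covariance at least $c|k|^{2-\nu}$ when $|k|\ge b$. Hence $\rho_{k,b}\ge c(b/|k|)^{\nu-2}$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} turns a qualitative property into a rate. In Example \ref{eg:unique}, uniqueness of the Gibbs measure by itself forces the covariance of any two local functions to be $O(|k|^{2-\nu})$.
\end{remark}

Reflection positivity also allows one block to be replaced by a larger one, or by a half-space.

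\begin{corollary}\label{cor:half}
Let $Z$ be reflection positive and pure, and let $B$ be a lattice cube of side $b$ with center $y$.
\begin{enumerate}
\item[(a)] If $a$ is a root, $m\in\Z$ and $B\subset\{a\cdot t>m\}$, then
\[
\rho\big(B,\{a\cdot t<m\}\big)\le C\left(\frac{b}{a\cdot y-m}\right)^{(\nu-2)/2}.
\]
\item[(b)] If $B'$ is a lattice cube of side $b'$ with center $y'$, and $|y-y'|\ge4\max(b,b')$, then
\[
\rho(B,B')\le C\left(\frac{bb'}{|y-y'|^2}\right)^{(\nu-2)/2}.
\]
\end{enumerate}
\end{corollary}

The right-hand side of (\ref{eq:main}) is not summable over $k\in\Z^\nu$. The next result identifies the part of a statistic that can carry long memory. Let $W$ be the finite group generated by the reflections $s_a$. It acts on functions through the operators $\Theta_a$, and we write $F^{\rm sym}=|W|^{-1}\sum_{w\in W}wF$.

\begin{theorem}\label{thm:odd}
Let $Z$ be reflection positive, $b\ge1$ and $F\in L^2(\{-b,\ldots,b\}^\nu)$. For every finite $D\subset\Z^\nu$,
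\[
\Big\|\sum_{t\in D}U_t(F-F^{\rm sym})\Big\|^2\le C\,b^\nu\,|D|\,\|F\|^2 .
\]
\end{theorem}

\noindent The proof is in Section \ref{sec:pf}. The bound has the same order as for independent data. For instance, the difference between the averages of $Z_tZ_{t+e_1}$ and of $Z_tZ_{t+e_2}$ over $B_n$ is $O_p(n^{-\nu/2})$ in the Ising model, even at the critical point.

\begin{remark}[Origin of the method]
The exponent $\nu-2$ is familiar in continuum quantum field theory, from the K\"all\'en--Lehmann representation and the cluster theorem of Araki, Hepp and Ruelle \cite{AHR}. Those results use a continuous symmetry group, which a lattice field does not have.

On the lattice, diagonal reflections were used by Schrader \cite{Schrader} and by Messager and Miracle-Sol\'e \cite{MMS}. The closest predecessor of our proof is Section 5 of Aizenman and Duminil-Copin \cite{ADC}, on the spin covariance of Ising-type ferromagnets. We take two ideas from there. One is to compare values of a spectral density along lines normal to the reflecting hyperplanes. The other is the gradient estimate, of which Lemma \ref{lem:grad} is a version for blocks. Qiu \cite{Qiu} recently used moment representations and difference bounds for reflection positive two-point functions to study rotational invariance. The sign argument behind Theorem \ref{thm:odd} is akin to the one for antisymmetric functionals of reversible processes \cite{DFGW}, and it appears for planar fields in \cite{phi4}.

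The difficulty here is that the statistic is arbitrary. It has no symmetry, its covariances have no sign, and (\ref{eq:rp}) says nothing about blocks that meet the hyperplane. The pointwise monotonicity of the spectral density used in \cite{ADC} is then lost. We replace it by an inequality between spectral measures (Lemma \ref{lem:step}), and recover the pointwise decay by an induction over scales that treats all statistics at once.
\end{remark}

\section{Validity of subsampling}\label{sec:sub}

\subsection{Subsampling of subordinated fields}

Except in Proposition \ref{pro:fail}, we assume in Sections \ref{sec:sub} and \ref{sec:stat} that $\nu\ge3$ and that $Z$ is reflection positive and pure. The data are \emph{subordinated} to $Z$:
\begin{equation}\label{eq:subord}
X_t=G(Z_{t+t'},\ t'\in B_l),\qquad t\in\Z^\kappa .
\end{equation}
Here $G$ is any measurable map, $l\ge1$ is fixed, $1\le\kappa\le\nu$, and $\Z^\kappa$ is identified with $\Z^\kappa\times\{0\}\subset\Z^\nu$. The observed field need not be Markov, symmetric or reflection positive. By Example \ref{eg:product} it may be a noisy observation of $Z$. With $\kappa=2$ it is an image of a planar section, and with $\kappa=1$ it is a time series. Constants now depend only on $\nu$ and $l$.

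Let $\mathbf X_{t,b}=(X_{t+t'},\ t'\in\{0,\ldots,b-1\}^\kappa)$. We observe $\mathbf X_{0,n}$ and use the blocks $\mathbf X_{t,b}$, $t\in D$, where $1\le b\le n/2$. The set $D$ is either $\{0,\ldots,n-b\}^\kappa$ (all blocks) or its intersection with $b\Z^\kappa$ (disjoint blocks). Put
\[
\varepsilon_{n,b}=\begin{cases}(b/n)^{\min(\kappa,\,\nu-2)},&\kappa\ne\nu-2,\\ (b/n)^{\kappa}\log(n/b),&\kappa=\nu-2.\end{cases}
\]

\begin{proposition}\label{pro:var}
For every real function $\varphi$ such that $\varphi(\mathbf X_{0,b})$ is square integrable,
\[
\Var\Big[\frac1{|D|}\sum_{t\in D}\varphi(\mathbf X_{t,b})\Big]\le C\varepsilon_{n,b}\,\Var[\varphi(\mathbf X_{0,b})].
\]
\end{proposition}

\begin{proof}
The block $\mathbf X_{t,b}$ is a function of $Z$ on $t+B_{lb}$. The left-hand side is therefore at most $\Var[\varphi(\mathbf X_{0,b})]$ times $|D|^{-1}\sum_{k\in D-D}\rho_{k,lb}$. Group the $k$ according to $j=\lfloor|k|/b\rfloor$ and use (\ref{eq:main}). For either choice of $D$,
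\begin{equation}\label{eq:sum rho}
\frac1{|D|}\sum_{k\in D-D}\rho_{k,lb}\le C\Big(\frac bn\Big)^{\kappa}\Big(1+\sum_{1\le j\le n/b}j^{\kappa-1}j^{2-\nu}\Big)\le C\varepsilon_{n,b}.
\end{equation}
\end{proof}

By (\ref{eq:sum rho}), $b_n=o(n)$ implies the subsampling condition (\ref{eq:cond}), read in the dimension $\kappa$ of the data. For $\kappa=1$ this is the implication sought in \cite{BT}.

\subsection{Consistency}

Let $T_n=T_n(\mathbf X_{0,n};\theta)$ be any real measurable function of the data and of a parameter $\theta$, with distribution function $F_{T_n}$. Define
\[
\widehat F^*_{n,b}(x)=\frac1{|D|}\sum_{t\in D}\mathrm I\{T_b(\mathbf X_{t,b};\theta)\le x\}.
\]

\begin{theorem}\label{thm:finite}
For every statistic and all $1\le b\le n/2$,
\begin{align}
\sup_x\,\E\big|\widehat F^*_{n,b}(x)-F_{T_b}(x)\big|^2&\le C\varepsilon_{n,b},\label{eq:pointwise}\\
\E\sup_x\big|\widehat F^*_{n,b}(x)-F_{T_b}(x)\big|^2&\le C\varepsilon_{n,b}\log^2(n/b).\label{eq:uniform}
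\end{align}
\end{theorem}

\begin{proof}
For a Borel set $A$, let $\Delta(A)$ be the proportion of blocks with $T_b(\mathbf X_{t,b};\theta)\in A$, minus $P(T_b\in A)$. By Proposition \ref{pro:var}, $\E\Delta(A)^2\le C\varepsilon_{n,b}P(T_b\in A)$. This proves (\ref{eq:pointwise}).

For (\ref{eq:uniform}) we use the Rademacher--Menshov argument. Let $M=\lceil(n/b)^\nu\rceil$, and let $x_i$ be the lower $i/M$-quantile of $T_b$, $0<i<M$. Arrange $\emptyset$, $\R$ and the sets $(-\infty,x_i)$, $(-\infty,x_i]$ in a chain $\emptyset=A_0\subset\dots\subset A_{2^J}$, with repetitions allowed and $2^J\le4M$. Every half-line $(-\infty,x]$ lies between two members of the chain whose probabilities differ by at most $1/M$. Hence the supremum is at most $\max_i|\Delta(A_i)|+1/M$. Each $A_i$ is a disjoint union of sets $A_{(h+1)2^j}\setminus A_{h2^j}$, with at most one set for each $j=0,\ldots,J$. For fixed $j$ these sets are disjoint. Thus
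\[
\E\max_i\Delta(A_i)^2\le(J+1)\sum_{j,h}\E\Delta\big(A_{(h+1)2^j}\setminus A_{h2^j}\big)^2\le C(J+1)^2\varepsilon_{n,b}.
\]
Since $J+1\le C\log(n/b)$ and $M^{-2}\le C\varepsilon_{n,b}$, the bound follows.
\end{proof}

These bounds hold in finite samples with the same constant for every law in the class. They remain valid, for example, when the temperature approaches the critical one as $n$ grows.

To pass from the law of $T_b$ to that of $T_n$, one needs the assumptions that are also made for independent data \cite{PR}. When $T_n=(\widehat\theta_n-\theta)/\widehat s_n$ with a possibly random scale $\widehat s_n>0$, let $\widehat\theta_{t,b}$ and $\widehat s_{t,b}$ be computed from $\mathbf X_{t,b}$. Let $\widehat F_{n,b}$ be the empirical distribution function of $(\widehat\theta_{t,b}-\widehat\theta_n)/\widehat s_{t,b}$, $t\in D$.

\begin{theorem}\label{thm:consistency}
Suppose that $T_n\ConvD T$, $b_n\to\infty$ and $b_n=o(n)$. Let $x$ be a continuity point of $F_T$. Then
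\[
\widehat F^*_{n,b_n}(x)-F_{T_n}(x)\ConvP0 .
\]
The same holds for $\widehat F_{n,b_n}$ if there are constants $\tau_n>0$ such that $\tau_{b_n}/\tau_n\to0$ and the sequences $\tau_n(\widehat\theta_n-\theta)$ and $1/(\tau_n\widehat s_n)$ are tight.
\end{theorem}

\begin{proof}
The first claim follows from (\ref{eq:pointwise}), since $F_{T_{b_n}}(x)$ and $F_{T_n}(x)$ both tend to $F_T(x)$. For the second, write $b=b_n$, fix $\eta>0$, and let $R_n$ be the proportion of $t\in D$ with $|\widehat\theta_n-\theta|>\eta\widehat s_{t,b}$. Then
\[
\widehat F^*_{n,b}(x-\eta)-R_n\le\widehat F_{n,b}(x)\le\widehat F^*_{n,b}(x+\eta)+R_n .
\]
For every $\delta>0$ we have $\E R_n\le P(\tau_b|\widehat\theta_n-\theta|>\eta\delta)+P(\tau_b\widehat s_b<\delta)$. Hence $\E R_n\to0$. Now let $\eta\downarrow0$ through values such that $x\pm\eta$ are continuity points of $F_T$.
\end{proof}

\subsection{Optimality}

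For $\kappa\ge\nu-1$, no procedure improves on the rate in (\ref{eq:pointwise}). Let $\bar X_{t,b}$ denote the mean of the block $\mathbf X_{t,b}$.

\begin{proposition}\label{pro:minimax}
Let $\kappa\ge\nu-1$ and $b\le n/2$. For every estimator $\widehat p$ based on $\mathbf X_{0,n}$,
\[
\sup\,\E\big|\widehat p-P(\bar X_{0,b}\le0)\big|^2\ge c\,(b/n)^{\nu-2},
\]
where the supremum is over real pure reflection positive fields $Z$, and $X_t=Z_t$.
\end{proposition}

\begin{proof}
Let $P_h$ be the law of the Gaussian free field plus a constant $h$. It is pure and reflection positive. Normalize the covariance to be the inverse of the graph Laplacian, and let $\Sigma$ be its restriction to $B_n$. Let $\chi$ equal $1$ on $B_n$ and decrease linearly to $0$ over a distance $n$. Its Dirichlet energy is at most $Cn^{\nu-2}$. By the Cauchy--Schwarz inequality, $(v\cdot\chi)^2\le Cn^{\nu-2}\,v^T\Sigma v$ for every $v$ supported on $B_n$. Taking $v=\Sigma^{-1}\mathbf 1$ gives $\mathbf 1^T\Sigma^{-1}\mathbf 1\le Cn^{\nu-2}$.

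The Kullback--Leibler divergence between the laws of the data under $P_0$ and $P_h$ is at most $h^2\mathbf 1^T\Sigma^{-1}\mathbf 1/2$. This is at most $1/2$ for $h=c_0n^{1-\nu/2}$ with $c_0$ small. Since $\kappa>\nu-2$, the variance of $\bar X_{0,b}$ has exact order $b^{2-\nu}$. So the two values of $P(\bar X_{0,b}\le0)$ differ by at least $c(b/n)^{\nu/2-1}$. Le Cam's two-point bound (\cite{Tsybakov}, Theorem 2.2) completes the proof.
\end{proof}

The next result shows that neither $\nu\ge3$ nor the diagonal hyperplanes can be dispensed with.

\begin{proposition}\label{pro:fail}
Let $b_n\to\infty$, $b_n\le n/2$, be any sequence. There is a centered mixing Gaussian field $X$ on $\Z^\nu$, invariant under all lattice symmetries, with the following property. For the standardized sample mean $T_n$, which is exactly $N(0,1)$, the estimator $\widehat F^*_{n,b_n}(0)$ converges in distribution along a subsequence to a Bernoulli$(1/2)$ variable. The field can be chosen
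\begin{enumerate}
\item[(a)] for $\nu=2$, reflection positive in all diagonal lines and all lines $\{t_i=m\}$;
\item[(b)] for any $\nu$, reflection positive in all hyperplanes $\{t_i=m\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\delta>0$, let $\gamma_\delta$ be the correlation function of the field in Example \ref{eg:gff} in case (a), and let $\gamma_\delta(t)=\exp(-\delta\sum_i|t_i|)$ in case (b). The corresponding Gaussian fields have the required positivity, by the argument of Proposition \ref{pro:markov}; in case (b) the layers $\{t_i=m\}$ form a reversible Markov chain. In both cases $\gamma_\delta(t)\to0$ as $|t|\to\infty$, and $\gamma_\delta(t)\to1$ as $\delta\to0$. In case (a) the second limit holds because $|p|^{-2}$ is not integrable at the origin of the plane.

Let $X=\sum_{j\ge1}(j!)^{-1/2}Y^{(j)}$, with independent centered Gaussian fields $Y^{(j)}$ of covariance $\gamma_{\delta_j}$. It inherits the positivity, as in Example \ref{eg:product} and by passing to the limit. Its covariance tends to zero, so it is mixing. Given $\delta_1,\ldots,\delta_{j-1}$, choose $n_j>n_{j-1}$ so large that the mean of $\sum_{i<j}(j!/i!)^{1/2}Y^{(i)}$ over a block of side $b_{n_j}$ has variance at most $1/j$. Then choose $\delta_j$ so that $\E(Y^{(j)}_t-Y^{(j)}_0)^2\le1/j$ for $|t|\le n_j$. Since $\sum_{i>j}j!/i!\le1/j$, we get for $n=n_j$
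\[
\max_{t\in D}\E\big|\sqrt{j!}\,\bar X_{t,b_n}-Y^{(j)}_0\big|^2\le3/j .
\]
Hence $\E\big|\widehat F^*_{n,b_n}(0)-\mathrm I\{Y_0^{(j)}\le0\}\big|\to0$ along $n=n_j$.
\end{proof}

\section{Subsampling of particular statistics}\label{sec:stat}

Theorem \ref{thm:consistency} assumes a limit law, and we do not prove the existence of limit laws here. The two results of this section do not need one.

\subsection{Means, covariances and empirical processes}

Let $X_t$ in (\ref{eq:subord}) take values in a separable Hilbert space, with finite second moment and mean $\theta$. For a real subordinated field $Y$, this covers $X_t=Y_t$, the lagged products $X_t=Y_tY_{t+h}$, and the function $X_t=\mathrm I\{Y_t\le\cdot\}$ as an element of $L^2$ of a finite measure. For such averages, the cost of estimating the center is always negligible. Let $\sigma_b^2>0$ be the mean squared norm of $\bar X_{0,b}-\theta$, and let $\widetilde X=|D|^{-1}\sum_{t\in D}\bar X_{t,b}$.

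\begin{proposition}
For every real function $\varphi$ with Lipschitz constant one,
\[
\E\bigg|\frac1{|D|}\sum_{t\in D}\varphi\Big(\frac{\bar X_{t,b}-\widetilde X}{\sigma_b}\Big)-\E\varphi\Big(\frac{\bar X_{0,b}-\theta}{\sigma_b}\Big)\bigg|^2\le C\varepsilon_{n,b}.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{pro:var} to each coordinate in an orthonormal basis and sum. The mean squared norm of $\widetilde X-\theta$ is then at most $C\varepsilon_{n,b}\sigma_b^2$, so $\widetilde X$ may be replaced by $\theta$. Now apply Proposition \ref{pro:var} to $\varphi((\bar X_{0,b}-\theta)/\sigma_b)$, whose variance is at most one.
\end{proof}

\subsection{Confidence intervals for a general estimator}

For independent data, Kuchibhotla, Balakrishnan and Wasserman \cite{KBW} use the range of several subsample estimates as a confidence interval. This device remains valid here.

\begin{proposition}
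Suppose that $P(\widehat\theta_b\le\theta)\ge\eta$ and $P(\widehat\theta_b\ge\theta)\ge\eta$ for some $\eta>0$. Then
\[
P\Big(\min_{t\in D}\widehat\theta_{t,b}\le\theta\le\max_{t\in D}\widehat\theta_{t,b}\Big)\ge1-C\varepsilon_{n,b}/\eta .
\]
\end{proposition}

\begin{proof}
The proportion of blocks with $\widehat\theta_{t,b}\le\theta$ has mean $p\ge\eta$ and variance at most $C\varepsilon_{n,b}p$. By Chebyshev's inequality it vanishes with probability at most $C\varepsilon_{n,b}/p$. The other side is symmetric.
\end{proof}

A prescribed coverage is thus reached with a number of disjoint blocks that depends on $\eta$, but not on $n$ or on the field. The rate of convergence of the estimator need not be known.

\section{Proofs of the main results}\label{sec:proofs}

Throughout this section $Z$ is reflection positive, but not necessarily pure. The operators $U_x$ and $\Theta_{a,m}$ are orthogonal, and they compose as the corresponding maps of the lattice. In particular $\Theta_{a,m}$ is a self-adjoint involution, and
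\begin{equation}\label{eq:group}
\Theta_{a,m}=U_{ma}\Theta_a,\qquad \Theta_{a,m}U_y=U_{s_{a,m}y}\Theta_a,\qquad\Theta_{a,m}U_a=U_{-a}\Theta_{a,m}.
\end{equation}
Let $\Pi=\E(\cdot|\mathcal I)$. This is the orthogonal projection onto the functions invariant under $Q$, so $U_x\Pi=\Pi U_x=\Pi$ for $x\in Q$. Fix $b\ge1$ and set
\[
V=L^2(\{-b,\ldots,b\}^\nu),\qquad L=4b .
\]
Every $\Theta_a$ preserves $V$. A function in $V$ depends only on sites with $|a\cdot t|\le2b$. Permuting the coordinates and changing their signs preserves the roots, the lattice $Q$ and the class of reflection positive fields, so we may do this freely.

We first bound the spectral measure of an arbitrary $f\in V$, sampled on the lattice $L\Z^\nu$. This controls averages of covariances. A gradient estimate then converts the averaged bound into a pointwise one.

\subsection{Preliminary lemmas}

Let $\T=\R/2\pi\Z$. We write $du$ and $dp$ for the uniform \emph{probability} measures on $\T$ and $\T^\nu$. We use Hamburger's theorem \cite{Akhiezer}: if all the matrices $(y_{i+j})_{0\le i,j\le N}$ are positive semidefinite, then $y_j=\int\lambda^jM(d\lambda)$, $j\ge0$, for a finite positive measure $M$ on $\R$. If the sequence is bounded, its even terms show that $M$ is carried by $[-1,1]$.

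\begin{lemma}\label{lem:circle}
Let $\eta$ be a symmetric probability measure on $\T$, let $c_m=\int e^{imu}\eta(du)$, and let $\sigma\in\{-1,1\}$. Suppose that all the matrices $(\sigma c_{m+m'})_{1\le m,m'\le N}$ are positive semidefinite. Then for every $v\in\R$, as measures,
\begin{equation}\label{eq:circle}
\sin^2(u)\,\eta(du)\le26^3\Big(\int\sin^2\frac{u'+v}2\,\eta(du')\Big)\,du .
\end{equation}
If $\sigma=-1$, the same holds without the factor $\sin^2(u)$.
\end{lemma}

\begin{proof}
By Hamburger's theorem, there is a finite positive measure $M$ on $[-1,1]$ with
\begin{equation}\label{eq:moment}
c_m=\sigma\int\lambda^{m-2}M(d\lambda),\qquad m\ge2 .
\end{equation}
Let $\xi(du)=\sin^2(u)\,\eta(du)$. Its Fourier coefficients are $g_m=(2c_m-c_{m-2}-c_{m+2})/4$. They satisfy $g_{-m}=g_m$ and $|g_m|\le g_0=\xi(\T)$. For $m\ge4$,
\[
g_m=-\frac\sigma4\int\lambda^{m-4}(1-\lambda^2)^2M(d\lambda).
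\]
Since $\sum_{j\ge0}|\lambda|^j(1-\lambda^2)^2\le2(1-\lambda^2)$, we have
\[
\sum_{m\ge4}|g_m|\le\frac12\int(1-\lambda^2)M(d\lambda)=\frac12|c_2-c_4|\le3g_0 .
\]
The last step uses $|\cos2u-\cos4u|=2|\sin3u\,\sin u|\le6\sin^2u$. Adding the seven terms with $|m|\le3$ gives $\sum_{m\in\Z}|g_m|\le13g_0$. By Fourier inversion,
\begin{equation}\label{eq:flat}
\xi(du)\le13\,\xi(\T)\,du .
\end{equation}

The set where $|\sin((u+v)/2)|<1/26$ has uniform measure at most $1/26$. By (\ref{eq:flat}) it carries at most half of the mass of $\xi$. Since $\xi\le\eta$,
\[
\xi(\T)\le2\cdot26^2\int\sin^2\frac{u+v}2\,\eta(du).
\]
Inserting this in (\ref{eq:flat}) proves (\ref{eq:circle}).

Now let $\sigma=-1$. By (\ref{eq:moment}), $c_{2j}\le0$ and $|c_{2j+1}|\le|c_{2j}|$ for $j\ge1$. The Poisson kernel is positive, so $1+2\sum_{j\ge1}r^jc_{2j}\ge0$ for $0<r<1$. Hence $\sum_{j\ge1}|c_{2j}|\le1/2$ and $\sum_{m\in\Z}|c_m|\le5$. Thus (\ref{eq:flat}) holds with $\xi=\eta$, and the preceding paragraph applies to this $\xi$.
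\end{proof}

For $f\in V$, let $\mu_f$ be the spectral measure on $\T^\nu$ defined by
\[
\langle f,U_{Lx}f\rangle=\int e^{ip\cdot x}\mu_f(dp),\qquad x\in\Z^\nu .
\]
Its total mass is $\|f\|^2$. We do not assume that it has a density. For a root $a$, put
\[
\omega_a(p)=\sin^2(a\cdot p/2).
\]
For a measure $\mu$ on $\T^\nu$, let $\mathcal A_a\mu$ be the average of the translates of $\mu$ by $ua$, $u\in\T$. The map $\mathcal A_a$ is linear and preserves order.

\begin{lemma}\label{lem:step}
Let $a,a'$ be roots with $a\cdot a'=1$, and let $f\in V$. Then
\begin{equation}\label{eq:step}
\omega_a\mu_f\le26^3\,\mathcal A_a\big(\omega_{a'}\,(\mu_f+\mu_{\Theta_af})\big).
\end{equation}
If $\Theta_af=-f$, then also $\mu_f\le26^3\mathcal A_a(\omega_{a'}\mu_f)$.
\end{lemma}

\begin{proof}
We may take $a=e_1-e_2$. Each $p\in\T^\nu$ is uniquely of the form
\[
p=q+ua,\qquad u\in\T,\quad q_1=q_2\in[0,\pi),\quad q_3,\ldots,q_\nu\in[0,2\pi).
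\]
In these coordinates $s_ap=q-ua$, $\omega_a(p)=\sin^2u$ and $\omega_{a'}(p)=\sin^2((u+a'\cdot q)/2)$.

Suppose first that $\Theta_af=\sigma f$ with $\sigma=\pm1$. Disintegrate $\mu_f=\bar\mu(dq)\eta_q(du)$, where the $\eta_q$ are probability measures, and let $c_m(q)$ be their Fourier coefficients. By (\ref{eq:group}), $\langle f,U_{Ls_ax}f\rangle=\langle f,U_{Lx}f\rangle$. So $\mu_f$ is invariant under $s_a$, and $\eta_q$ is symmetric for $\bar\mu$-almost every $q$.

Take finitely many complex numbers $z_x$, indexed by $x\in\Z^\nu$ with $1\le a\cdot x\le N$, and put
\[
F=\sum_xz_xU_{Lx}f,\qquad P(p)=\sum_xz_xe^{ip\cdot x}=\sum_{m=1}^NP_m(q)e^{imu}.
\]
Since $L>2b$, the function $F$ depends only on sites with $a\cdot t>0$. Moreover $\Theta_aF=\sigma\sum_xz_xU_{Ls_ax}f$. Applying (\ref{eq:rp}) to the real and imaginary parts of $F$, we obtain
\begin{equation}\label{eq:hankel}
0\le\E\big[F\,\overline{\Theta_aF}\big]=\sigma\int P(p)\overline{P(s_ap)}\,\mu_f(dp)=\sigma\int\sum_{m,m'=1}^NP_m(q)\overline{P_{m'}(q)}\,c_{m+m'}(q)\,\bar\mu(dq).
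\end{equation}
Each $P_m$ is $e^{imq_1}$ times an arbitrary trigonometric polynomial in $(2q_1,q_3,\ldots,q_\nu)$. This vector is a point of $\T^{\nu-1}$ that determines $q$, so such functions are dense in $L^2(\bar\mu)$. As $|c_m|\le1$, the last expression in (\ref{eq:hankel}) is nonnegative for all $P_1,\ldots,P_N\in L^2(\bar\mu)$. Take $P_m=y_m\mathrm I_E$, with $y_m$ rational and $E$ an arbitrary Borel set. It follows that $\eta_q$ satisfies the hypothesis of Lemma \ref{lem:circle} for almost every $q$. Apply that lemma with $v=a'\cdot q$ and integrate over $q$:
\begin{equation}\label{eq:step parity}
\omega_a\mu_f\le26^3\mathcal A_a(\omega_{a'}\mu_f).
\end{equation}
The factor $\omega_a$ may be dropped if $\sigma=-1$, which proves the second claim.

For general $f$, put $f_\pm=(f\pm\Theta_af)/2\in V$. The parallelogram identity gives
\[
\mu_f\le\mu_f+\mu_{\Theta_af}=2\mu_{f_+}+2\mu_{f_-}.
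\]
Applying (\ref{eq:step parity}) to $f_+$ and $f_-$ yields (\ref{eq:step}).
\end{proof}

\begin{lemma}\label{lem:spectral}
For every $f\in V$ and every root $a$,
\begin{equation}\label{eq:spectral}
\omega_a(p)\,\mu_f(dp)\le C\|f\|^2\,dp .
\end{equation}
If $\Theta_af=-f$ for some root $a$, then $\mu_f(dp)\le C\|f\|^2\,dp$.
\end{lemma}

\begin{proof}
We may take $a=e_1+e_2$. Consider the roots
\[
a_j=e_1+e_{j+1}\quad(1\le j\le\nu-1),\qquad a_\nu=e_1-e_2,\qquad a_{\nu+1}=e_1+e_3 .
\]
Since $\nu\ge3$, we have $a_j\cdot a_{j+1}=1$ for $1\le j\le\nu$. Apply (\ref{eq:step}) successively to these $\nu$ pairs, and then use $\omega_{a_{\nu+1}}\le1$. This gives
\[
\omega_a\mu_f\le26^{3\nu}\sum_g\mathcal A_{a_1}\cdots\mathcal A_{a_\nu}\mu_g,
\]
where the sum has $2^\nu$ terms, and each $g\in V$ has norm $\|f\|$. The map $\mathcal A_{a_j}$ keeps the Fourier coefficient at $x$ if $a_j\cdot x=0$, and removes it otherwise. Since $a_1,\ldots,a_\nu$ span $\R^\nu$, only $x=0$ survives. Hence each term of the sum equals $\|f\|^2dp$, which proves (\ref{eq:spectral}).

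For the last assertion, combine the second claim of Lemma \ref{lem:step} with (\ref{eq:spectral}) for the root $a'$.
\end{proof}

The quantity to be estimated is
\[
r(k)=\sup\big\{|\langle f,(U_x-\Pi)g\rangle|:\ f,g\in V,\ \|f\|,\|g\|\le1,\ x\in Q,\ |x|\ge k\big\},\qquad k\ge1 .
\]
It is non-increasing, and $r\le1$ because $U_x-\Pi=U_x(I-\Pi)$.

\begin{lemma}\label{lem:grad}
Let $j>2b$ be an integer, $a$ a root, and $x\in Q$ with $a\cdot x\ge4j$. For $f,g\in V$ of norm at most one,
\[
|\langle f,(U_x-U_{x+a})g\rangle|\le\frac{2r(j)}j .
\]
\end{lemma}

\begin{proof}
The space $\mathcal H=L^2(\{a\cdot t>j\})$ is mapped into itself by $U_a$. For $i\ge0$ and $F,H\in\mathcal H$, define
\[
\Phi_i(F,H)=\langle\Theta_{a,j}F,U_{ia}H\rangle=\langle\Theta_{a,j-i}F,H\rangle .
\]
These forms are symmetric, and they are positive semidefinite by (\ref{eq:rp}). By (\ref{eq:group}), $\Phi_i(U_aF,H)=\Phi_i(F,U_aH)=\Phi_{i+1}(F,H)$. Writing $h_i=\Phi_i(H,H)$, we get
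\[
h_i-2h_{i+1}+h_{i+2}=\Phi_i(H-U_aH,\,H-U_aH)\ge0 .
\]
The sequence $h_i$ is convex and bounded, hence non-increasing. Therefore the form $\Psi=\Phi_j-\Phi_{j+1}$ is positive semidefinite, and by convexity
\begin{equation}\label{eq:convex}
\Psi(H,H)=h_j-h_{j+1}\le\frac{h_0-h_{j+1}}{j+1}.
\end{equation}

Suppose that $H=U_yg'$, where $g'\in V$, $\|g'\|\le1$, $y\in Q$ and $a\cdot y\ge2j$. Then $H\in\mathcal H$, because $2j-2b>j$. By (\ref{eq:group}),
\[
h_i=\langle\Theta_ag',\,U_{(a\cdot y-j+i)a}\,g'\rangle .
\]
The vector $(a\cdot y-j+i)a$ belongs to $Q$ and has norm at least $j$. So every $h_i$ is within $r(j)$ of the same number $\langle\Theta_ag',\Pi g'\rangle$. By (\ref{eq:convex}), $\Psi(H,H)\le2r(j)/j$.

This estimate applies both to $F=U_{ja}\Theta_af=\Theta_{a,j}f$ and to $H=U_{x-ja}g$. For these two functions $\Psi(F,H)=\langle f,(U_x-U_{x+a})g\rangle$. The Cauchy--Schwarz inequality for $\Psi$ finishes the proof.
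\end{proof}

\begin{lemma}\label{lem:average}
Let $M_N=N^{-\nu}\sum_{w\in B_N}U_{2Lw}$. For all $N\ge1$ and $f\in V$,
\[
\|(M_N-\Pi)f\|^2\le CN^{2-\nu}\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\Pi'$ be the orthogonal projection onto the functions invariant under $2L\Z^\nu\subset Q$. We first show that $\Pi'=\Pi$. Let $a$ be a root and let $g\in L^2(\Z^\nu)$ depend on finitely many sites. Lemma \ref{lem:grad} holds for every block size, and functions of finitely many sites are dense. Hence $U_{2Lia}(I-U_a)g\to0$ weakly as $i\to\infty$. Since $\Pi'U_{2Lia}=\Pi'$, we get $\Pi'(I-U_a)g=0$. Thus $\Pi'U_a=\Pi'$ and, taking adjoints, $U_{-a}\Pi'=\Pi'$. The roots generate $Q$, so $\Pi'=\Pi$.

Let $E_N(p)=N^{-\nu}\sum_{w\in B_N}e^{2ip\cdot w}$. By the spectral theorem,
\begin{equation}\label{eq:ergodic}
\|(M_N-\Pi')f\|^2=\int_{\T^\nu\setminus\{0,\pi\}^\nu}|E_N(p)|^2\mu_f(dp).
\end{equation}
The sum of $\omega_a$ over all roots vanishes only at $(0,\ldots,0)$ and $(\pi,\ldots,\pi)$, and its Hessian is positive definite at both points. It is therefore at least $c\,\delta(p)^2$, where $\delta(p)$ is the distance to these two points. Both are excluded from the integral (\ref{eq:ergodic}). On its domain, (\ref{eq:spectral}) gives $\mu_f(dp)\le C\|f\|^2\delta(p)^{-2}dp$. Finally, $|E_N|\le1$ and $\int|E_N|^2dp=N^{-\nu}$. As $\nu\ge3$,
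\[
\int|E_N|^2\delta^{-2}dp\le\int_{\delta\le1/N}\delta^{-2}dp+N^2\int|E_N|^2dp\le CN^{2-\nu}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:roots}
For every $x\in\Z^\nu$ there are roots $a_1,\ldots,a_\nu$ with $a_i\cdot x\ge|x|/2$ for all $i$, such that every $z\in Q$ is a sum of at most $3\nu|z|$ vectors of the form $\pm a_i$.
\end{lemma}

\begin{proof}
We may assume $x_1\ge x_2\ge\dots\ge x_\nu\ge0$. Take $a_i=e_1+e_i$ for $i\ge2$. Take $a_1=e_1-e_2$ if $x_2\le x_1/2$, and $a_1=e_2+e_3$ otherwise. Then $a_i\cdot x\ge x_1/2$ for all $i$. The vector $2e_1$ equals $a_1+a_2$ in the first case and $a_2+a_3-a_1$ in the second. Now write
\[
z=\sum_{i\ge2}z_ia_i+\frac{z_1-z_2-\dots-z_\nu}2\,(2e_1).
\]
The last coefficient is an integer because $z\in Q$. The number of terms is at most $(\nu-1)|z|+3\nu|z|/2$.
\end{proof}

\subsection{Proof of the main theorems}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:main}]
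We claim that for every integer $j>2b$,
\begin{equation}\label{eq:recursion}
r(16j)\le\frac12\,16^{2-\nu}\,r(j)+C\Big(\frac bj\Big)^{\nu-2}.
\end{equation}
Fix $f,g\in V$ of norm at most one, and put $K(y)=\langle f,(U_y-\Pi)g\rangle$ for $y\in Q$. Let $x\in Q$ with $|x|\ge16j$, and set
\[
\epsilon=\frac{16^{2-\nu}}{12\nu}.
\]

Take the roots $a_1,\ldots,a_\nu$ of Lemma \ref{lem:roots}, so that $a_i\cdot x\ge8j$. If $z\in Q$ and $|z|\le\epsilon j$, we can go from $x$ to $x+z$ in at most $3\nu\epsilon j$ steps of the form $\pm a_i$. One step changes the inner product with any root by at most $2$. So every point $y$ of the path satisfies $a_i\cdot y\ge8j-6\nu\epsilon j\ge4j$ for all $i$. Lemma \ref{lem:grad} applies to each step and gives
\begin{equation}\label{eq:osc}
|K(x+z)-K(x)|\le3\nu\epsilon j\cdot\frac{2r(j)}j=\frac12\,16^{2-\nu}r(j).
\end{equation}

Let $N=\lceil\epsilon j/(2L)\rceil$. For $w,w'\in B_N$, the vector $z=2L(w-w')$ belongs to $Q$, and $|z|\le2L(N-1)\le\epsilon j$. The average of $K(x+z)$ over these vectors is
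\[
N^{-2\nu}\sum_{w,w'\in B_N}K\big(x+2L(w-w')\big)=\big\langle(M_N-\Pi)f,\ U_x(M_N-\Pi)g\big\rangle .
\]
By Lemma \ref{lem:average}, its absolute value is at most $CN^{2-\nu}\le C(b/j)^{\nu-2}$. Combining this with (\ref{eq:osc}) and taking the supremum over $f$, $g$ and $x$ proves (\ref{eq:recursion}).

Put $u_i=16^{i(\nu-2)}r(3b\cdot16^i)$. Then $u_0\le1$, and (\ref{eq:recursion}) gives $u_{i+1}\le u_i/2+C$. Hence $u_i$ is bounded by a constant that depends only on $\nu$. Since $r$ is non-increasing and at most one,
\begin{equation}\label{eq:r}
r(k)\le C(b/k)^{\nu-2}\qquad\text{for all }k\ge1 .
\end{equation}

Now let $k\in\Z^\nu\setminus\{0\}$, $F\in L^2(B_b)$ and $H\in L^2(k+B_b)$. Choose $x\in Q$ with $|x-k|\le1$ and $|x|\ge|k|$. Then $F\in V$ and $H=U_xg$ with $g\in V$. Since $\Pi H=\Pi g$, the left-hand side of (\ref{eq:main cond}) equals $|\langle F,(U_x-\Pi)g\rangle|$, and (\ref{eq:main cond}) follows from (\ref{eq:r}). If $Z$ is pure, then $\Pi$ is the expectation. Taking $F$ and $H$ centered gives (\ref{eq:main}).
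\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half}]
(a) Write $\Theta=\Theta_{a,m}$. Let $F\in L^2(B)$ and $H\in L^2(\{a\cdot t<m\})$ be centered. The Cauchy--Schwarz inequality for the form in (\ref{eq:rp}), applied to $F$ and $\Theta H$, gives
\begin{equation}\label{eq:cs}
\langle F,H\rangle^2\le\langle F,\Theta F\rangle\,\langle H,\Theta H\rangle .
\end{equation}
The mirror image of $B$ is its translate by $-(a\cdot y-m)a$. By Theorem \ref{thm:main} and stationarity, the first factor is at most $C(b/(a\cdot y-m))^{\nu-2}\|F\|^2$. The second is at most $\|H\|^2$.

(b) Let $k=|y-y'|$. Choose a root $a$ with $a\cdot(y-y')\ge k$, and an integer $m$ within $1/2$ of $a\cdot(y+y')/2$. Both $a\cdot y-m$ and $m-a\cdot y'$ are at least $k/4\ge\max(b,b')$. Since $|a\cdot(t-y)|\le b-1$ on $B$, and likewise on $B'$, the hyperplane strictly separates the cubes. Now bound both factors in (\ref{eq:cs}) by Theorem \ref{thm:main}.
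\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
We have $F-F^{\rm sym}=|W|^{-1}\sum_w(F-wF)$. Write each $w$ as a product of reflections and telescope. Then $F-wF$ is a sum of at most $C$ functions $f=g-\Theta_ag$, with $g\in V$ and $\|g\|=\|F\|$. It suffices to treat one such $f$. It satisfies $\Theta_af=-f$, so $\mu_f(dp)\le C\|F\|^2dp$ by Lemma \ref{lem:spectral}.

Split $D$ into its intersections $D_1,\ldots,D_{L^\nu}$ with the cosets of $L\Z^\nu$. By Parseval's identity, $\|\sum_{t\in D_i}U_tf\|^2\le C|D_i|\,\|F\|^2$. Therefore
\[
\Big\|\sum_{t\in D}U_tf\Big\|^2\le L^\nu\sum_i\Big\|\sum_{t\in D_i}U_tf\Big\|^2\le Cb^\nu|D|\,\|F\|^2 .\qedhere
\]
\end{proof}

\end{document}
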